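\documentclass[11pt,letterpaper]{amsart}
\usepackage{fullpage,amssymb,mathtools}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\p}{\mathfrak p}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\begin{document}
\title{Counterexamples to converse theorems with poles}
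\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a number field and let $n\ge2$, with $n[F:\Q]\ge4$. We construct a
tempered, non-automorphic representation of $\GL_n(\A_F)$ whose twists by all
Hecke characters and Artin representations satisfy the expected functional
equations and are holomorphic away from the single point $s=\frac12$. Thus, over
every $F\ne\Q$, the converse theorems for $\GL(2)$ and $\GL(3)$ become false if
one pole is allowed. The proof uses the extended Riemann hypothesis, for which
proofs have recently appeared. Under standard conjectures the same holds for the
Rankin--Selberg twists by all cusp forms of all ranks.
\end{abstract}
\maketitle

\section{introduction}\label{intro}
Consider a series $f(z)=\sum_{r\ge1}a_re^{2\pi irz}$ with coefficients of
polynomial growth. By Weil's converse theorem \cite{Weil}, $f$ is a modular form
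provided that the completed twists $\Lambda(s,f\times\chi)$ are entire, bounded
in vertical strips, and satisfy the right functional equations. In the presence
of an Euler product, nearly all of the holomorphy is superfluous. Booker
\cite{Bo} discovered this for Artin $L$-functions, and Booker and Krishnamurthy
\cite{BK1} proved it for $\GL(2)$ over any number field: the twists ramified at
some finite place may have arbitrary poles. Over $\Q$, a single $L$-function has
to be entire.

These arguments trade multiplicative twists for additive ones by averaging over
unipotent elements. Booker, Krishnamurthy and Lee \cite{BKL} carried that
averaging over to $\GL(3)\times\GL(1)$ and $\GL(3)\times\GL(2)$, and it is
natural to ask how far the converse theorem with poles extends. A mild form of
it would allow each twist \emph{finitely many} poles. This is the form in which
the theory of Eisenstein series usually supplies analytic continuation. The aim
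of this paper is to show that even this form is false.

Let $F$ be a number field of degree $k$. By a \emph{twist} of rank $m$ we mean an
irreducible admissible representation $\tau=\bigotimes\tau_v$ of $\GL_m(\A_F)$
that is tempered at every place, and whose central character is an id\`ele class
character trivial on the diagonal subgroup $\R_{>0}\subset F_\infty^\times$. The
last condition just fixes the origin of the $s$-plane. For a representation
$\pi=\bigotimes\pi_v$ of $\GL_n(\A_F)$, the local Rankin--Selberg factors
\cite{JPSS2} define $\Lambda(s,\pi\times\tau)=\prod_vL(s,\pi_v\times\tau_v)$ and
$\epsilon(s,\pi\times\tau)$. We consider two countable families of twists.
\begin{itemize}
\item $\cT_W$ consists of the twists attached by the local Langlands
correspondence to $\rho\otimes\omega$, where $\rho$ is an irreducible Artin
representation over $F$ and $\omega$ is an id\`ele class character trivial on
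$\R_{>0}$, of finite or infinite order. For this family we use the extended
Riemann hypothesis (ERH): the zeros in $0<\Re(s)<1$ of every finite-order Hecke
$L$-function lie on $\Re(s)=\frac12$. This is \cite[Corollary~1.2]{Liu}, which
builds on work of OpenAI. Since those papers are recent preprints, the reader
may prefer to regard ERH as a hypothesis. It enters only in
Proposition~\ref{indep}.
\item $\cT_{\rm cusp}$ consists of all cuspidal automorphic representations of
all $\GL_m(\A_F)$, normalized as above. Whenever we use this family we
\emph{assume} the Ramanujan conjecture for its members and the Riemann
hypothesis for their Rankin--Selberg $L$-functions.
\end{itemize}

\begin{theorem}\label{main}
Suppose that $n\ge2$ and $n[F:\Q]\ge4$. Let $\cT$ be $\cT_W$ or
$\cT_{\rm cusp}$, and let $\cT_0\subset\cT$ be finite. Then there is an
irreducible admissible representation $\pi$ of $\GL_n(\A_F)$, tempered at every
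place and of trivial central character, with the following properties.
\begin{enumerate}
\item For each $\tau\in\cT$ there is an integer $e\ge0$ such that
$(s-\frac12)^e\Lambda(s,\pi\times\tau)$ extends to an entire function of finite
order, bounded in vertical strips, and
\begin{equation}\label{FE}
\Lambda(s,\pi\times\tau)=\epsilon(s,\pi\times\tau)
\Lambda(1-s,\widetilde\pi\times\widetilde\tau).
\end{equation}
\item For $\tau\in\cT_0$ one can take $e=0$.
\item No automorphic representation agrees with $\pi$ at almost all places.
\end{enumerate}
\end{theorem}

The converse theorems of Jacquet and Langlands \cite{JL} for $\GL(2)$, and of
Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS1} for $\GL(3)$, involve only
twists by characters. By the case $\cT=\cT_W$, both fail over every $F\ne\Q$
once a pole at $s=\frac12$ is permitted. Over such a field the theorem of
\cite{BK1} requires infinitely many unramified twists to be entire, and we see
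that no finite subset of them will do. By the case $\cT=\cT_{\rm cusp}$, the
converse theorems of Cogdell and Piatetski-Shapiro \cite{CPS1,CPS2} fail in the
same way, and twisting by forms of higher rank does not repair them. The order
of the pole depends on $\tau$; we make no claim about poles of bounded order.

Two cases with $n\ge2$ lie outside Theorem~\ref{main}. For $\GL(2)$ over $\Q$
its conclusion is false, by \cite{BK1}. For $\GL(3)$ over $\Q$ we obtain it for
the twists of rank at least $2$, but for the twists by characters we prove only
meromorphic continuation and \eqref{FE}; see \S\ref{GL3}. That case remains
open.

We regard the Hecke eigenvalues $a_\p$ as unknowns. The coefficients of
$L(s,\pi\times\tau)$ form a measure $A_\tau$ on $(0,\infty)$, and property (1)
follows from an identity
\[
A_\tau=\mu+\cH_\tau\mu+x^{-1/2}Q(\log x)\,dx,
\]
where $\mu$ is a rapidly oscillating measure, $\cH_\tau$ is the Hankel transform
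attached to \eqref{FE}, and $Q$ is a polynomial. When the degree over $\Q$ is at
least $4$, the operator $\cH_\tau$ is compact on a space of measures large enough
to absorb the irregularity of the primes. For finitely many $\tau$ the linearized
equations then have a finite-dimensional cokernel, which the polynomials $Q$ fill.
This lets us impose the functional equations one at a time, each by an
arbitrarily small change of the $a_\p$.

We mention the closest earlier work. Li \cite{Li} proved a converse theorem for
$\GL(2)$ admitting the poles of Eisenstein series, and Booker and Krishnamurthy
\cite{BK2} allowed poles in the ramified twists on $\GL(n)$. Recent positive
results for $\GL(2)$ include \cite{AK,BLZ,unr}. Piatetski-Shapiro's example on
$\GL(4)$ \cite{PS} modifies an automorphic representation at finitely many
places, so it does not satisfy (3). That a functional equation can be an
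underdetermined system goes back to Hecke, and the count of equations against
unknowns is explained in \cite{BLZ}. Euler products of degree one with prescribed
zeros and poles, without functional equations, were built from primes in short
intervals by Seip \cite{Seip} and by Bochkov and Romanov \cite{BR}.
Lemma~\ref{partition} below adapts Selberg's mean square argument for primes in
short intervals \cite{Sel}.

\section{preliminaries}\label{prelim}
Throughout the paper we put
\[
b=\tfrac4{15},\qquad d_0=\max(4,2k),\qquad \alpha=0.48d_0-0.52,\qquad
J=\lceil\alpha\rceil-1.
\]
Thus $b>\frac14$, $(1-b)\alpha\ge\frac{77}{75}$ and
$\alpha-\frac{d_0}4\ge\frac25$. Let $C^\alpha$ be the space of functions on $\R$
whose derivatives of order at most $J$ are bounded, the $J$th being H\"older of
exponent $\alpha-J$. We write $[r]$ for the unit mass at $r$, identify a function
$f$ with the measure $f\,dx$, and let $*$ denote multiplicative convolution, so
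that $([r]*f)(x)=f(x/r)/r$. For a meromorphic function $G$ put
$G^*(s)=\overline{G(1-\bar s)}$.

Let $\cS$ be the set of prime ideals of $F$ whose norm is an odd prime. For a
twist $\tau$ of rank $m$ write
$L(s,\tau_\p)=\prod_{i=1}^m(1-\beta_{\p,i}N\p^{-s})^{-1}$ and
$\lambda_\tau(\p)=\sum_i\beta_{\p,i}$. We have $|\beta_{\p,i}|\le1$.

\subsection{Primes in short intervals}
A \emph{cell} is an interval $I=[x_I,x_Ie^{\ell_I})$ with $x_I\ge3$,
$\ell_I\le1$ and length $|I|\ge x_I^b$. We put $z_I(x)=\ell_I^{-1}\log(x/x_I)$. A
finite set $\Sigma$ of twists is called \emph{independent} if some half-line
$[x_0,\infty)$ has a partition into cells such that
\begin{equation}\label{sumcells}
\sum_I|I|\ell_I^\alpha<\infty
\end{equation}
and, uniformly for all its cells $I$ and all polynomials $Q_\tau$ of degree at
most $J$,
\begin{equation}\label{frame}
\sum_{\p\in\cS,\,N\p\in I}\Bigl|\sum_{\tau\in\Sigma}\lambda_\tau(\p)
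Q_\tau(z_I(N\p))\Bigr|^2\gg\frac{|I|}{\log x_I}\sum_{\tau\in\Sigma}\|Q_\tau\|^2.
\end{equation}

\begin{lemma}\label{partition}
Put $\eta=1/(100d_0)$ and fix finitely many functions
$\varphi\in C_c^\infty(\R)$. Suppose that for each $X\in\{e,e^2,\ldots\}$ we are
given a bounded number of measures $E$ on $[1,\infty)$. Assume that
$\widehat E(s)=\int x^{-s}\,dE$ converges absolutely for $\Re(s)>1$, continues
holomorphically and with polynomial growth to $\Re(s)\ge\frac12+\eta$, and
satisfies
\[
\int_{-T}^T|\widehat E(\tfrac12+\eta+it)|^2\,dt\ll X^{3\eta}T^{d_0/4+\eta}
\quad\text{for }T\ge1.
\]
Then some half-line has a partition into cells satisfying \eqref{sumcells}, such
that each cell $I$ lies in some $[X,eX)$ and
\begin{equation}\label{good}
\Bigl|\int\varphi(z_I(x))\,dE(x)\Bigr|\le\frac{|I|}{\log X}
\end{equation}
for every $\varphi$ and every $E$ attached to $X$.
\end{lemma}
\begin{proof}
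Let $X$ be large and $\ell=2^{-i}\ge X^{b-1}$, and cut $[X,eX)$ into intervals
$I$ with $\ell_I=\ell$. Call $I$ \emph{bad} if \eqref{good} fails for some
$\varphi$ and $E$. The function $Y(v)=\int\varphi((\log x-v)/\ell)\,dE(x)$ has
Laplace transform $\ell\widehat E(s)\int\varphi(z)e^{\ell sz}\,dz$. Shifting the
contour and applying Plancherel's theorem, we get
\[
\int_\R\bigl(|Y(v)|^2+\ell^2|Y'(v)|^2\bigr)e^{-(1+2\eta)v}\,dv
\ll X^{3\eta}\ell^{2-d_0/4-\eta}.
\]
By Sobolev's inequality, $\sum_I|Y(\log x_I)|^2\ll X^{1+6\eta}\ell^{1-d_0/4}$.
Hence the number of bad intervals is $O(X^{-1+7\eta}\ell^{-1-d_0/4})$. Since
$1+d_0/4\le d_0/2$, there are none if $\ell\ge X^{-1/d_0}$.

Starting from $[X,eX)$, we bisect an interval (in the variable $\log x$) as long
as its halves satisfy $\ell\ge X^{b-1}$ and neither half is bad. The resulting
intervals are cells satisfying \eqref{good}. Those with $\ell_I<2X^{b-1}$
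contribute $O(X^{1-(1-b)\alpha})=O(X^{-2/75})$ to \eqref{sumcells}. Each of the
others has a bad half, so together they contribute
\[
\ll\sum_{\ell=2^{-i}<X^{-1/d_0}}X^{7\eta}\ell^{\alpha-d_0/4}\ll X^{-33\eta}.
\]
Both bounds are summable over $X$.
\end{proof}

\begin{proposition}\label{indep}
Every finite subset $\Sigma$ of $\cT_W$ or of $\cT_{\rm cusp}$ is independent.
\end{proposition}
\begin{proof}
Fix a non-zero smooth function $\varphi_0$ supported in $(0,1)$, with
$0\le\varphi_0\le1$. Suppose first that $\Sigma\subset\cT_{\rm cusp}$. For
$\tau,\tau'\in\Sigma$ let $E$ be
$\sum_{\p\in\cS}\lambda_\tau(\p)\overline{\lambda_{\tau'}(\p)}\log N\p\,[N\p]$,
less Lebesgue measure on $[1,\infty)$ if $\tau=\tau'$. By the Ramanujan
conjecture, the Dirichlet series here differs from
$-(L'/L)(s,\tau\times\widetilde\tau')$ by a function that is holomorphic and
bounded for $\Re(s)\ge\frac12+\eta$. By the Riemann hypothesis, $\widehat E(s)$
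is therefore holomorphic and $O(\log(2+|s|))$ there. We apply
Lemma~\ref{partition} with the functions $z^j\varphi_0(z)$, $0\le j\le2J$. If we
insert the weight $\varphi_0(z_I(N\p))\log N\p$ in the sum in \eqref{frame}, it
becomes
\[
\sum_\tau\int\varphi_0(z_I(x))|Q_\tau(z_I(x))|^2\,dx
+O\Bigl(\frac{|I|}{\log X}\sum_\tau\|Q_\tau\|^2\Bigr).
\]
This proves \eqref{frame} once $x_0$ is large enough.

Now let $\Sigma\subset\cT_W$. Since ERH does not cover characters of infinite
order, we handle those by a sieve. The characters $\omega$ occurring in $\Sigma$
generate the product of a finite group and a free abelian group $\Omega$, and we
absorb the finite parts into the $\rho$. Let $\mathbb T$ be the torus dual to
$\Omega$, and let $\mathfrak f$ be an ideal divisible by all ramified primes. An
ideal $\mathfrak a$ prime to $\mathfrak f$ defines a point
$\vartheta(\mathfrak a)\in\mathbb T$, and
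$\lambda_\tau(\p)=\tr\rho_\tau(\Frob_\p)\,\omega_\tau(\vartheta(\p))$ for
$\p\nmid\mathfrak f$. Here the $\rho_\tau$ factor through one finite Galois group
$\mathcal G$, and the pairs $(\rho_\tau,\omega_\tau)$ are distinct. For a
conjugacy class $C\subset\mathcal G$, put
\[
f_C(\vartheta,z)=\sum_\tau\tr\rho_\tau(C)\,\omega_\tau(\vartheta)Q_\tau(z).
\]
These functions lie in a fixed finite-dimensional space $V$ of real-analytic
functions on $\mathbb T\times\R$, and the map $(Q_\tau)\mapsto(f_C)$ is
injective. So it is enough to find $c>0$ and a partition satisfying
\eqref{sumcells} such that, for every cell $I$, class $C$ and unit vector
$f\in V$,
\begin{equation}\label{count}
\#\bigl\{\p\in\cS:N\p\in I,\ \Frob_\p\in C,\
|f(\vartheta(\p),z_I(N\p))|\ge c\bigr\}\gg\frac{|I|}{\log x_I}.
\end{equation}

We use two kinds of measures. The first is
\[
E_C=\sum_{\p\in\cS,\ \p\nmid\mathfrak f,\ \Frob_\p\in C}\log N\p\,[N\p]
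-\frac{|C|}{|\mathcal G|}\mathbf1_{[1,\infty)}.
\]
By Brauer induction and ERH, $\widehat E_C(s)$ is holomorphic and
$O(\log(2+|s|))$ for $\Re(s)\ge\frac12+\eta$. For the second, let
$y_{\mathfrak d}$ be Selberg's sieve weights on the ideals prime to
$\mathfrak f$ of norm at most $X^{\eta/2}$. Thus $y_{(1)}=1$,
$|y_{\mathfrak d}|\le1$ and
$\sum y_{\mathfrak d}y_{\mathfrak e}/N(\mathfrak d\cap\mathfrak e)\ll1/\log X$.
For $\omega\in\Omega$ put
\[
E_\omega=\log X\sum_{(\mathfrak a,\mathfrak f)=1}\omega(\vartheta(\mathfrak a))
\Bigl(\sum_{\mathfrak d\mid\mathfrak a}y_{\mathfrak d}\Bigr)^2[N\mathfrak a]
-c_{\omega,X}\mathbf1_{[1,\infty)}.
\]
The Mellin transform of the first term is a Hecke $L$-function over $F$ times a
Dirichlet polynomial of size $O(X^\eta\log X)$. We let $c_{\omega,X}$ be its
residue at $s=1$, which is $O(1)$ for $\omega=1$ and $0$ otherwise. To the right
of the critical line, the second moment up to height $T$ of a Hecke $L$-function
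over $F$ is $O(T^{\max(1,k/2)+\eta})$, by the approximate functional equation and
the mean value theorem for Dirichlet polynomials (see \cite[Chapters 5 and
9]{IK}). Since $\max(1,k/2)=d_0/4$, Lemma~\ref{partition} applies to $E_\omega$.

Let $\varepsilon>0$. The zero set of a unit vector $f\in V$ in
$\mathbb T\times[0,1]$ is compact and of measure zero. Hence there is a finite
sum $\Psi(\vartheta,z)=\sum_\omega\omega(\vartheta)\varphi_\omega(z)\ge0$, with
$\varphi_\omega\in C_c^\infty(-1,2)$ and $\int\Psi<\varepsilon$, that exceeds $1$
on this set. By compactness of the unit sphere, we can find finitely many such
$\Psi$ and a number $c>0$ so that, for every unit vector $f$, one of the $\Psi$
exceeds $1$ at all points of $\mathbb T\times[0,1]$ where $|f|<c$.

We apply Lemma~\ref{partition} to $\varphi_0$, the $E_C$, and the finitely many
$\varphi_\omega$ and $E_\omega$ that occur. From $E_C$ we see that each cell
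contains the norms of at least $c_1|I|/\log X$ primes in $\cS$ with Frobenius in
$C$. These primes have sieve weight $1$, so from the $E_\omega$ we see that at
most $(c_2\varepsilon+o(1))|I|/\log X$ of them satisfy $|f|<c$. The constants
$c_1,c_2>0$ do not depend on $\varepsilon$. Taking $\varepsilon$ small and $x_0$
large, we obtain \eqref{count}.
\end{proof}

\subsection{Spaces of measures}
All Banach spaces below are regarded as real. Put $h(x)=\min(x,x^b)$, and let
$w(x)=x^{-2/3}$ for $x\le1$ and $w(x)=(\log ex)^{-3}$ for $x\ge1$. For a complex
Radon measure $\mu$ on $(0,\infty)$ set
\[
\|\mu\|=\sup_{x>0}\frac{|\mu|([x,x+h(x)])}{h(x)w(x)}.
\]
Let $\cM$ be the Banach space of those $\mu$ for which this ratio tends to $0$ as
$x\to0$ and as $x\to\infty$. Measures of compact support are dense in $\cM$. Let
$\cM_0\subset\cM$ be the Banach space defined by the norm
\[
\|\mu\|_0=\|\mu\|+\sup\Bigl\{\Bigl|\int\varphi(\log x)\,d\mu(x)\Bigr|:
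\varphi\text{ has compact support},\ \|\varphi\|_{C^\alpha}\le1\Bigr\}.
\]
It contains the measures of compact support. Convolution with $[r]$ is bounded on
both spaces.

Let $\cA$ be the space of complex sequences $a=(a_\p)_{\p\in\cS}$ with
$a_\p(\log N\p)^2\to0$, normed by $\|a\|=\sup|a_\p|(\log N\p)^2$. For
$\delta\in\cA$ put
$\delta\lambda_\tau=\sum_{\p\in\cS}\delta_\p\lambda_\tau(\p)[N\p]$. By the
Brun--Titchmarsh inequality, $\delta\mapsto\delta\lambda_\tau$ is a bounded map
$\cA\to\cM$.

\begin{lemma}\label{sampling}
Let $\Sigma$ be independent, and let $\nu_\tau\in\cM$ satisfy $\|\nu_\tau\|\le1$
for $\tau\in\Sigma$.
\begin{enumerate}
\item There is $\delta\in\cA$ with $\|\delta\|\ll1$ and
$\|\delta\lambda_\tau-\nu_\tau\|_0\ll1$ for all $\tau\in\Sigma$.
\item There are functions $f_\tau$ supported on $[1,\infty)$, with $f_\tau\ll w$
and $f_\tau=o(w)$ at infinity, such that $\|f_\tau-\nu_\tau\|_0\ll1$.
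\end{enumerate}
The implied constants depend only on $\Sigma$.
\end{lemma}
\begin{proof}
Put $\delta_\p=0$ for $N\p<x_0$. On each cell $I$ we solve the equations
\[
\sum_{N\p\in I}\delta_\p\lambda_\tau(\p)z_I(N\p)^j=\int_Iz_I^j\,d\nu_\tau
\qquad(\tau\in\Sigma,\ 0\le j\le J)
\]
with $\delta_\p=\sum_{\tau,j}c_{\tau,j}\overline{\lambda_\tau(\p)}z_I(N\p)^j$. The
matrix of this system is Hermitian, and by \eqref{frame} its eigenvalues are
$\gg|I|/\log x_I$. Hence $\delta_\p\ll|I|^{-1}\log x_I\max_\tau|\nu_\tau|(I)$, so
that $\delta\in\cA$ and $\|\delta\|\ll1$. On each cell, the measure
$\mu=\delta\lambda_\tau-\nu_\tau$ annihilates the polynomials in $\log x$ of
degree at most $J$. If $\|\varphi\|_{C^\alpha}\le1$, then Taylor's theorem and
\eqref{sumcells} give
\[
\int\varphi(\log x)\,d\mu\ll|\mu|((0,x_0))+\sum_I|\mu|(I)\ell_I^\alpha\ll1.
\]
For (2), let $f_\tau$ be zero below $x_0$, and on each cell let it be the
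polynomial in $z_I$ of degree at most $J$ having the same $J+1$ moments as
$\nu_\tau$. The same estimates apply.
\end{proof}

\subsection{Functional equations}
Let $\gamma(s)=\prod_{i=1}^d\Gamma_\R(s+\kappa_i)$, where $d\ge d_0$ and
$\Re(\kappa_i)\ge0$, and let $\epsilon(s)=\epsilon_0q^{1/2-s}$, where
$|\epsilon_0|=1$ and $q\ge1$. The function $\Xi=\epsilon\gamma^*/\gamma$ is
holomorphic for $\Re(s)<1$ and satisfies $\Xi\Xi^*=1$. Define
\[
\cK(x)=\frac1{2\pi i}\int_{\Re(s)=\sigma}\Xi(s)x^{s-1}\,ds
\qquad(0.98\le\sigma\le0.99).
\]
The integral converges absolutely and does not depend on $\sigma$. Fix a
partition of unity $\xi_j(x)=\xi(\log x-j)$, $j\in\Z$, with
$\xi\in C_c^\infty(-1,1)$. For $\mu\in\cM_0$ and $\varphi\in C^\alpha$ we have
\begin{equation}\label{piece}
\int\xi_j(x)x^{-s}\varphi(\log x)\,d\mu\ll
(1+|s|)^{J+1}e^{-j\Re(s)}\min(1,e^{j/3})\|\varphi\|_{C^\alpha}\|\mu\|_0,
\end{equation}
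uniformly for bounded $\Re(s)$. We set
\[
(\cH\mu)(x)=\sum_{j\in\Z}\int\xi_j(y)\cK(xy)\,d\bar\mu(y).
\]

\begin{lemma}\label{hankel}
For $\mu\in\cM_0$, the function $\cH\mu$ is continuous and satisfies
\begin{equation}\label{Hbound}
(\cH\mu)(x)\ll_\gamma q^{-0.48}\min(x^{-0.01},x^{-0.02})\|\mu\|_0.
\end{equation}
The operator $\cH:\cM_0\to\cM$ is compact.
\end{lemma}
\begin{proof}
Write $\cK(e^u)=e^{(\sigma-1)u}\sum_T\psi_T(u)$, where $T$ runs over
$1,2,4,\ldots$ and $\psi_T$ is the part of
$\frac1{2\pi}\int\Xi(\sigma+it)e^{itu}\,dt$ with $T\le|t|<2T$ (or $|t|<2$ if
$T=1$). By Stirling's formula, for $\pm t\ge1$,
\[
\Xi(\sigma+it)=c_\pm\epsilon(\sigma+it)|t|^{-d(\sigma-1/2)}e^{i\theta(t)}
\bigl(1+O(|t|^{-1})\bigr),\qquad\theta''(t)=-d/t+O(t^{-2}).
\]
The second derivative test for oscillatory integrals gives, uniformly in $u$ and
$q$,
\[
\psi_T^{(j)}(u)\ll q^{1/2-\sigma}T^{j+1/2-d(\sigma-1/2)}
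\le q^{-0.48}T^{j-\alpha-0.02}\qquad(0\le j\le J+2).
\]
Thus $\|\psi_T\|_{C^\alpha}\ll q^{-0.48}T^{-0.02}$. It follows that
$\psi=\sum_T\psi_T$ lies in $C^\alpha$, and that $v\mapsto\psi(\cdot+v)$ is a
continuous map $\R\to C^\alpha$. Now \eqref{piece}, with $s=1-\sigma$, shows that
the series for $\cH\mu$ converges absolutely and is
$O(q^{-0.48}x^{\sigma-1}\|\mu\|_0)$. This is \eqref{Hbound}. It also shows that
the image of the unit ball is equicontinuous on compact sets. The bound
\eqref{Hbound} is $o(w)$ at $0$ and at $\infty$, so compactness follows from the
Arzel\`a--Ascoli theorem.
\end{proof}

Let $\cP\subset\cM$ be the space of functions $x^{-1/2}Q(\log x)$ with $Q$ a
polynomial.

\begin{lemma}\label{dense}
The subspace $(1+\cH)\cM_0+\cP$ is dense in $\cM$.
\end{lemma}
\begin{proof}
Put $W(u)=e^{-u/2}/w(e^u)$, so that $0<W(u)\ll e^{-|u|/6}$. If a finite measure
$\nu$ on $\R$ annihilates every $u^jW(u)$, then the Fourier transform of $W\nu$
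is analytic in a strip and vanishes to infinite order at $0$, so $\nu=0$. Hence
the functions $u^jW(u)$ span a dense subspace of $C_0(\R)$. The closure of $\cP$
therefore contains every continuous function that is $o(w)$ at $0$ and $\infty$,
and in particular it contains $\cH\cM_0$. So the closure of $(1+\cH)\cM_0+\cP$
contains $\cM_0$, which is dense.
\end{proof}

\begin{lemma}\label{criterion}
Suppose that $A=\sum_{r\ge1}A(r)[r]$ satisfies $A=\mu+\cH\mu+P$, with
$\mu\in\cM_0$ and $P\in\cP$. Put $L(s)=\sum A(r)r^{-s}$ and $\Lambda=\gamma L$.
Then $(s-\frac12)^e\Lambda(s)$ is entire of finite order and bounded in vertical
strips for some $e\ge0$, and $\Lambda=\epsilon\Lambda^*$. If $P=0$, one can take
$e=0$.
\end{lemma}
\begin{proof}
Put $\xi_+=\sum_{j\ge0}\xi_j$ and $\xi_-=1-\xi_+$, and let $G_+(s)$ and $G_-(s)$
be the sums of $\int\xi_j(x)x^{-s}\,d\mu$ over $j\ge0$ and over $j<0$. By
\eqref{piece}, $G_+$ is holomorphic for $\Re(s)>0$ and $G_-$ is holomorphic for
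$\Re(s)<\frac13$. Since $\xi_-A=0$, we have
\[
G_-(s)=-\int_0^1\xi_-(x)(\cH\mu+P)(x)x^{-s}\,dx.
\]
By \eqref{Hbound}, this continues $G=G_++G_-$ to $0<\Re(s)<0.99$, with polynomial
growth and with no pole except the one at $\frac12$ coming from $P$. For
$0.98<\Re(s)<0.99$ we have $\int_0^\infty\cK(xy)x^{-s}\,dx=\Xi(s)y^{s-1}$. The
bounds in the proof of Lemma~\ref{hankel} allow us to integrate $\cH\mu$ term by
term, which gives
\[
\int_0^\infty(\cH\mu)(x)x^{-s}\,dx=\Xi(s)G^*(s).
\]

On the other hand, for $\Re(s)>1$,
\[
L(s)=G_+(s)+\int_0^\infty\xi_+(x)(\cH\mu+P)(x)x^{-s}\,dx,
\]
and the right-hand side is holomorphic, of polynomial growth, for $\Re(s)>0.98$.
The continuations of $\int\xi_+Px^{-s}\,dx$ and $\int\xi_-Px^{-s}\,dx$ have sum
zero. Therefore $L=G+\Xi G^*$ in $0.98<\Re(s)<0.99$. This identity continues $L$
to $\Re(s)>0.01$, with polynomial growth and at most a pole at $\frac12$, which
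is absent if $P=0$. Since $\Xi\Xi^*=1$, it also gives $L=\Xi L^*$, that is,
$\Lambda=\epsilon\Lambda^*$. The functional equation extends $\Lambda$ to $\C$,
and the growth statements follow from Stirling's formula.
\end{proof}

\section{$\GL_n\times\GL_m$}\label{construction}
In view of Proposition~\ref{indep}, Theorem~\ref{main} is a special case of the
following result, which is unconditional.

\begin{theorem}\label{main2}
Let $n\ge2$, and let $\cT$ be a countable set of twists whose ranks $m$ satisfy
$nmk\ge4$. Assume that every finite subset of $\cT$ is independent and, if $n=2$,
that $\cT$ is stable under complex conjugation. Then the conclusion of
Theorem~\ref{main} holds for every finite $\cT_0\subset\cT$.
\end{theorem}

Note that $nmk\ge d_0$ for all $\tau\in\cT$.

\subsection{The Euler product}
For $|z|<1$ put
\[
R(z,T)=1-zT+(-1)^{n-1}\bar zT^{n-1}+(-1)^nT^n\qquad(n\ge3).
\]
The roots of this polynomial satisfy $T^{n-1}(T-\bar z)/(1-zT)=(-1)^{n-1}$. The
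left-hand side is a Blaschke product, so they lie on the unit circle. Thus
$R(z,N\p^{-s})^{-1}$ is the $L$-factor of a tempered unramified representation
with trivial central character and Hecke eigenvalue $z$. For $n=2$ we take
$R(z,T)=1-zT+T^2$ with $z$ real.

When $n=2$ we make three conventions. We replace $\cA$ by its subspace of real
sequences, we use only finite sets $\Sigma\subset\cT$ that are stable under
conjugation (enlarging $\cT_0$ if necessary), and we require all families of
measures $(\nu_\tau)_{\tau\in\Sigma}$ to satisfy $\nu_{\bar\tau}=\bar\nu_\tau$.
Lemma~\ref{sampling} remains true for such families, since $\delta$ may be
replaced by its real part. All the constructions below respect this symmetry.

Fix tempered representations $\pi_v$ with trivial central character for
$v\mid\infty$. Fix a place $v_0\mid2$, and let $\pi_{v_0}$ be induced from
$(\chi_0,\ldots,\chi_0,\chi_0^{1-n})$, where $\chi_0$ is a unitary character to be
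chosen later. For $a\in\cA$ with $\|a\|<\frac12$, define $\pi=\pi(a)$ at the
remaining primes by
\[
L(s,\pi_\p)=R(a_\p,N\p^{-s})^{-1},
\]
where $a_\p=0$ for $\p\notin\cS$. At these primes
$L(s,\pi_\p\times\tau_\p)=\prod_iR(a_\p,\beta_{\p,i}N\p^{-s})^{-1}$, whether or
not $\tau_\p$ is ramified. Write
$\prod_{v<\infty}L(s,\pi_v\times\tau_v)=\sum_rA_\tau(a;r)r^{-s}$ and
$A_\tau(a)=\sum_rA_\tau(a;r)[r]$, and let $A_\tau(a)^{-1}$ be the convolution
inverse.

Since $\pi$ and $\tau$ are tempered, the archimedean factor and the
$\epsilon$-factor of $\pi\times\tau$ are of the kind considered in
\S\ref{prelim}, with $d=nmk$, and \eqref{FE} reads $\Lambda=\epsilon\Lambda^*$.
These factors do not depend on $a$, because the representations that vary are
unramified with trivial central character. We denote the corresponding operator
by $\cH_\tau$.

\begin{lemma}\label{majorant}
Let $g\ge0$ be multiplicative, with
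$g(p^j)\le K(j+1)^K\bigl((\log p)^{-2}+\mathbf1_{n\mid j}\bigr)$ for all primes
$p$ and $j\ge1$. Then $\sum_{x\le r\le x+x^b}g(r)\ll_Kx^bw(x)$ for $x\ge1$.
\end{lemma}
\begin{proof}
We may take $x$ large. Write $r=u^nv$, where $v$ is the product of the
$p^j\parallel r$ with $n\nmid j$. Each $v\le x^{1/10}$ occurs with $O(1)$ values
of $u$, so these terms contribute $x^{1/10+o(1)}$.

Suppose that $v>x^{1/10}$, and put $y=x^{1/40}$. Define a multiplicative function
$g_1$ by $g_1(p)=K_1/\log p$ for $p\le y$ and $g_1(p^j)=K_1(j+1)^{K+2}$ at all
other prime powers. If $K_1$ is large in terms of $K$, then $g\le g_1$, and for
$p^j\parallel v$ we have
\[
g(p^j)\le\frac{g_1(p^j)}{3\log p^j}\quad\text{if }p^j\le y,\qquad
g(p^j)\le\frac{g_1(p^j)}{(\log p^j)^2}\quad\text{if }p^j>y.
\]
Either some $p^j\parallel v$ exceeds $y$, or $v$ is a product of two coprime
factors exceeding $y$. A product of numbers that are all at least $2$ is at least
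their sum, so in both cases $g(r)\le g_1(r)(\log y)^{-2}$. Finally, Shiu's
theorem \cite{Shiu} gives
\[
\sum_{x\le r\le x+x^b}g_1(r)\ll\frac{x^b}{\log x}
\exp\Bigl(\sum_{p\le2x}\frac{g_1(p)}p\Bigr)\ll\frac{x^b}{\log x}.\qedhere
\]
\end{proof}

\begin{lemma}\label{smooth}
For $\|a\|<\frac12$, the measures $A_\tau(a)$ and $A_\tau(a)^{-1}$ lie in $\cM$.
The map $a\mapsto A_\tau(a)$ is continuously differentiable.
\end{lemma}
\begin{proof}
The Euler factor at a rational prime $p$ is the reciprocal of a polynomial in
$p^{-s}$ of bounded degree, whose inverse roots have modulus at most $1$. Hence
$A_\tau(a;p^j)$ and its derivatives of order at most $2$ in the variables $a_\p$,
$\p\mid p$, are $O((j+1)^K)$ for some $K$. If $p$ is odd and these variables
vanish, the Euler factor is a power series in $p^{-ns}$. By Leibniz's rule,
$A_\tau(a;r)$ and its first and second derivatives along unit vectors of $\cA$
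are therefore bounded by a single function $g(r)$ as in Lemma~\ref{majorant}. By
Taylor's theorem, $A_\tau$ is differentiable with Lipschitz derivative, as a map
into the measures with $\|\mu\|<\infty$.

If $a$ is finitely supported, then $A_\tau(a)$ is supported on integers $u_0u^n$
with $u_0$ composed of primes from a fixed finite set. There are $x^{o(1)}$ such
integers in $[x,x+x^b]$, and the coefficients are at most $x^{o(1)}$, so
$A_\tau(a)\in\cM$. Such $a$ are dense and $\cM$ is closed, so this holds for all
$a$. The same argument applies to $A_\tau(a)^{-1}$.
\end{proof}

\subsection{The linearized equations}
We first show that large $n$th powers are negligible.

\begin{lemma}\label{powers}
The number of integers in $[x,x+x^b]$ divisible by some $u^n>x^{1/20}$ is
$O(x^{1/4}\log x)$ for $x\ge2$.
\end{lemma}
\begin{proof}
The values $u\le x^{1/4}$ contribute
$\sum(x^bu^{-n}+1)\ll x^{b-1/40}+x^{1/4}\ll x^{1/4}$. If $u^n>x^{3/4}$, then the
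cofactor is $O(x^{1/4})$, and it determines $u$ up to $O(1)$ choices. There
remains only $n=2$ with $U<u\le2U$ and $x^{1/4}\le U\le x^{3/8}$. Then $x/u^2$ is
within $\Delta=x^bU^{-2}$ of an integer, and its second derivative in $u$ has
size $\lambda=xU^{-4}$. Van der Corput's bound for integer points near a curve
(the Erd\H{o}s--Tur\'an inequality combined with the second derivative test)
shows that there are
$O(U\Delta+U\lambda^{1/3}+\lambda^{-1/2})=O(x^{1/4})$ such $u$. Each $u^2$ has at
most one multiple in the interval.
\end{proof}

\begin{lemma}\label{truncate}
Let $\Sigma\subset\cT$ be finite, $\|a\|<\frac12$ and $\varepsilon>0$. Then there
are finite sums $B_\tau=\sum_rB_\tau(r)[r]$ and a number $x_1$ such that, for
$\tau\in\Sigma$ and $\delta\in\cA$,
\[
\|A_\tau(a)-B_\tau\|\le\varepsilon\quad\text{and}\quad
\bigl\|\bigl(A_\tau'(a)\delta-B_\tau*\delta\lambda_\tau\bigr)|_{[x_1,\infty)}
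\bigr\|\le\varepsilon\|\delta\|.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{smooth} we may assume that $a$ is finitely supported. Let $B_\tau$
be the part of $A_\tau(a)$ with $r\le M$. The first inequality holds for large
$M$. Logarithmic differentiation gives
$A_\tau'(a)\delta=A_\tau(a)*(\delta\lambda_\tau+D)$, where $D$ is supported on
the $p^j$ with $j\ge2$ and $D(p^j)\ll(j+1)^K\|\delta\|$. Let $\|\delta\|\le1$. We
bound the mass in $[x,x+x^b]$ of the terms $rp^j$ that are not accounted for by
$B_\tau*\delta\lambda_\tau$.

Suppose that $r>x^{1/10}$, and write $r=u_0u^n$ as in the previous subsection.
Then $u_0$ or $u^n$ exceeds $x^{1/20}$. There are $x^{o(1)}$ possible values of
$u_0$, so by Lemma~\ref{powers} these terms have mass at most $x^{1/4+o(1)}$. The
terms with $r\le x^{1/10}$ and $j\ge2$ have mass at most $x^{1/10+o(1)}$, since
each pair $(r,j)$ allows $O(1)$ primes $p$. Both bounds are $o(x^bw(x))$. By the
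Brun--Titchmarsh inequality, the terms with $M<r\le x^{1/10}$ and $j=1$ have mass
\[
\ll x^bw(x)\sum_{r>M}\frac{|A_\tau(a;r)|}r.
\]
The series converges, so it suffices to take $M$ and $x_1$ large.
\end{proof}

\begin{proposition}\label{onto}
For finite $\Sigma\subset\cT$ and $\|a\|<\frac12$, the map
\[
\cA\times\cM_0^\Sigma\to\cM^\Sigma,\qquad
(\delta,(\mu_\tau))\mapsto(A_\tau'(a)\delta-\mu_\tau)_{\tau\in\Sigma}
\]
is surjective.
\end{proposition}
\begin{proof}
Suppose that $B\in\cM$ is supported on the positive integers and that
$|f|\le w\mathbf1_{[1,\infty)}$. Separating $r\le\sqrt x$ from $r>\sqrt x$, we
find that
\begin{equation}\label{conv}
|(B*f)(x)|\le\sum_{r\le x}\frac{|B(r)|}rw(x/r)\ll\|B\|w(x).
\end{equation}
If also $f=o(w)$, then $B*f=o(w)$, as one sees by truncating $B$ and $f$.

Let $\|\nu_\tau\|\le1$ for $\tau\in\Sigma$. Take $f_\tau$ from
Lemma~\ref{sampling}(2), and put $g_\tau=A_\tau(a)^{-1}*f_\tau$. By \eqref{conv},
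$g_\tau\in\cM$ and $g_\tau\ll w$. By Lemma~\ref{sampling}(1) there is $\delta$
with $\|\delta\|\ll1$ and $\|\delta\lambda_\tau-g_\tau\|_0\ll1$. Now take $B_\tau$
and $x_1$ from Lemma~\ref{truncate}, and put
$Z_\tau=A_\tau'(a)\delta-B_\tau*\delta\lambda_\tau$ and
\[
\mu_\tau=B_\tau*(\delta\lambda_\tau-g_\tau)+(f_\tau-\nu_\tau)
+Z_\tau|_{[1,x_1)}.
\]
Then $\|\mu_\tau\|_0\ll_\varepsilon1$, and
\[
A_\tau'(a)\delta-\mu_\tau-\nu_\tau
=(B_\tau-A_\tau(a))*g_\tau+Z_\tau|_{[x_1,\infty)}.
\]
The right-hand side has norm $O(\varepsilon)$, with a constant independent of
$\varepsilon$ and $(\nu_\tau)$. We fix $\varepsilon$ so that this norm is at most
$\frac12$. Thus the image of a fixed bounded set comes within $\frac12$ of every
point of the unit ball, and iteration proves surjectivity.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}
We use the following theorem of Graves \cite{Gr}. If $\mathcal L$ is a
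surjective bounded linear map of Banach spaces, then there is
$c=c(\mathcal L)>0$ with this property. Whenever $\Phi$ is continuously
differentiable on a closed ball of centre $z_0$ and radius $\varrho$, with
\begin{equation}\label{graves}
\|\Phi'-\mathcal L\|\le c\ \text{ on the ball}\quad\text{and}\quad
\|\Phi(z_0)\|<c\varrho,
\end{equation}
the map $\Phi$ has a zero in the ball, and $\Phi'$ is surjective there. We call a
zero with surjective derivative \emph{regular}.

Given a finite set $\Sigma\subset\cT$ and finite-dimensional subspaces
$\cP_\tau\subset\cP$, define
\[
\Phi_\Sigma\bigl(a,(\mu_\tau,P_\tau)_{\tau\in\Sigma}\bigr)
=\bigl(A_\tau(a)-\mu_\tau-\cH_\tau\mu_\tau-P_\tau\bigr)_{\tau\in\Sigma}
\in\cM^\Sigma
\]
for $\|a\|<\frac12$, $\mu_\tau\in\cM_0$ and $P_\tau\in\cP_\tau$. Product spaces
carry the maximum norm. The derivative of $\Phi_\Sigma$ depends only on $a$, and
it does so continuously.

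We begin with $\Sigma_0=\cT_0$, taking $\cP_\tau=0$ for $\tau\in\cT_0$. If
$\chi_0$ and $\chi_0^{1-n}$ are sufficiently ramified, then
$L(s,\pi_{v_0}\times\tau_{v_0})=1$ for these $\tau$, so the $A_\tau$ do not depend
on $\chi_0$. Let $\mathcal L$ be the map of Proposition~\ref{onto} at $a=0$.
Choose $\varrho\le\frac18$ so that $\|A_\tau'(a)-A_\tau'(0)\|\le c/2$ for
$\|a\|\le\varrho$, and then choose $\mu_\tau$ of compact support with
$\|A_\tau(0)-\mu_\tau\|<c\varrho/2$. As the conductors of $\chi_0$ and
$\chi_0^{1-n}$ tend to infinity, so does that of $\pi\times\tau$, and
$\|\cH_\tau\|\to0$ by \eqref{Hbound}. We may therefore fix $\chi_0$ so that
\eqref{graves} holds for $\Phi_{\Sigma_0}$ at the centre $(0,(\mu_\tau,0))$. This
gives a regular zero with $\|a\|\le\frac18$.

Enumerate the remaining twists as $\tau_1,\tau_2,\ldots$, and put
$\Sigma_j=\Sigma_{j-1}\cup\{\tau_j\}$. (For $n=2$ we adjoin $\tau_j$ and
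$\bar\tau_j$ together.) Suppose that we have a regular zero $z$ of
$\Phi_{\Sigma_{j-1}}$, with first coordinate $a$, and put $\tau=\tau_j$. We shall
choose $\cP_\tau$ and find a regular zero of $\Phi_{\Sigma_j}$ whose old
coordinates are within $2^{-j-3}$ of $z$.

Let $V\subset\cM^{\Sigma_j}$ be the range of the derivative of $\Phi_{\Sigma_j}$
at $a$, formed with $\cP_\tau=0$. By Proposition~\ref{onto} and
Lemma~\ref{hankel}, this derivative is a compact perturbation of a surjection. So
$V$ is closed and of finite codimension. Place $\cP$ in the $\tau$-component of
$\cM^{\Sigma_j}$. The subspace $V+\cP$ is then closed, and by Lemma~\ref{dense} it
contains the whole $\tau$-component. It also projects onto $\cM^{\Sigma_{j-1}}$,
because $z$ is regular. Hence $V+\cP=\cM^{\Sigma_j}$, and so
$V+\cP'=\cM^{\Sigma_j}$ for some finite-dimensional $\cP'\subset\cP$.

Form $\Phi_{\Sigma_j}$ with $\cP'$ in place of $\cP_\tau$, and let $\mathcal L$ be
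its derivative at $a$, which is surjective. Choose $\varrho\le2^{-j-3}$ so that
the first condition in \eqref{graves} holds whenever the first coordinate is
within $\varrho$ of $a$. By Lemma~\ref{dense} there are $\mu\in\cM_0$ and
$P\in\cP$ with
\[
\|A_\tau(a)-\mu-\cH_\tau\mu-P\|<c\varrho.
\]
Graves' theorem now applies to $\Phi_{\Sigma_j}-P$ on the ball of radius
$\varrho$ about $(z,(\mu,0))$. Putting $\cP_\tau=\cP'+\R P$, we obtain the
required regular zero.

Each space $\cP_\tau$ is chosen only once. Each coordinate moves by at most
$2^{-j-3}$ at every step $j$ after the one that introduces it. The coordinates
therefore converge to limits $a\in\cA$, $\mu_\tau\in\cM_0$ and
$P_\tau\in\cP_\tau$, with $\|a\|\le\frac14$, and by continuity
\[
A_\tau(a)=\mu_\tau+\cH_\tau\mu_\tau+P_\tau\quad\text{for all }\tau\in\cT.
\]
Since $P_\tau=0$ for $\tau\in\cT_0$, Lemma~\ref{criterion} shows that
$\pi=\pi(a)$ has properties (1) and (2).

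Finally, suppose that an automorphic representation $\Pi$ agrees with $\pi$
outside a finite set of places $S$, which we take to contain $v_0$ and the
archimedean places. By \cite{La}, $\Pi$ is a constituent of a representation
induced from cuspidal representations $\Pi_i$. The Satake parameters of $\pi$
have modulus $1$, so each $\Pi_i$ is unitary. At $s=1$ the function
$L^S(s,\Pi_i\times\widetilde\Pi_j)$ does not vanish, and it has a pole if $i=j$
\cite{JS,Sh}. Hence $L^S(s,\pi\times\widetilde\pi)\to\infty$ as $s\to1^+$. But
\[
\log L^S(s,\pi\times\widetilde\pi)=\sum_{\p\in\cS}\frac{|a_\p|^2}{N\p^s}+O(1)
\]
is bounded for $s>1$, since $a_\p\ll(\log N\p)^{-2}$. This contradiction proves
(3).\qed

\section{$\GL_3$ over $\Q$}\label{GL3}
Let $F=\Q$ and $n=3$. Twists of rank at least $2$ are covered by
Theorem~\ref{main2}, and twists by characters can be reached as quotients.

\begin{corollary}
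Let $\cT$ be $\cT_W$ or $\cT_{\rm cusp}$. Let $\cT_0\subset\cT$ be a finite set of
twists of rank at least $2$, and fix $\tau_0\in\cT_0$. Then there is a tempered
irreducible admissible representation $\pi$ of $\GL_3(\A_\Q)$, with trivial
central character, that satisfies (2) and (3) of Theorem~\ref{main} and satisfies
(1) for every $\tau\in\cT$ of rank at least $2$. Moreover, for every Dirichlet
character $\chi$, the function $\Lambda(s,\pi\times\chi)$ is a ratio of entire
functions of finite order and satisfies \eqref{FE}. Its poles lie at $\frac12$ or
among the zeros of $\Lambda(s,\pi\times\tau_0)$.
\end{corollary}
\begin{proof}
Let $\cT'$ be obtained from $\cT$ by replacing each character $\chi$ by the
isobaric sum $\chi\boxplus\tau_0$. We have
$\lambda_{\chi\boxplus\tau_0}=\lambda_\chi+\lambda_{\tau_0}$. So the sum in
\eqref{frame} for a finite subset of $\cT'$ equals the same sum for a finite
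subset of $\cT$, after an injective linear change of the $Q_\tau$. Hence the
finite subsets of $\cT'$ are independent. We apply Theorem~\ref{main2} to $\cT'$
and write
\[
\Lambda(s,\pi\times\chi)=
\frac{\Lambda(s,\pi\times(\chi\boxplus\tau_0))}{\Lambda(s,\pi\times\tau_0)}.
\]
The $\epsilon$-factors satisfy the same identity, which gives \eqref{FE}.
\end{proof}

\begin{remark}
We do not know whether $\Lambda(s,\pi)$ itself can be made entire here, and so
whether the theorem of \cite{BK1} extends to $\GL(3)$ over $\Q$. In degree $3$,
the proof of Lemma~\ref{hankel} works only with a H\"older exponent $\alpha<1$,
and then no partition into cells satisfies \eqref{sumcells}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AK} S.~Agarwal and M.~Krishnamurthy, \emph{A converse theorem for
$\GL(2)$ over global fields without root numbers}, arXiv:2611.02217.
\bibitem{BR} I.~Bochkov and R.~Romanov, \emph{On zeroes and poles of Helson zeta
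functions}, J. Funct. Anal. \textbf{282} (2022).
\bibitem{Bo} A.~R. Booker, \emph{Poles of Artin $L$-functions and the strong Artin
conjecture}, Ann. of Math. (2) \textbf{158} (2003), 1089--1098.
\bibitem{BK1} A.~R. Booker and M.~Krishnamurthy, \emph{A strengthening of the
$\GL(2)$ converse theorem}, Compos. Math. \textbf{147} (2011), 669--715.
\bibitem{BK2} A.~R. Booker and M.~Krishnamurthy, \emph{A converse theorem for
$\GL(n)$}, Adv. Math. \textbf{296} (2016), 153--180.
\bibitem{BKL} A.~R. Booker, M.~Krishnamurthy and M.~Lee, \emph{New integral
representations for Rankin--Selberg $L$-functions}, arXiv preprint, 2018.
\bibitem{BLZ} A.~R. Booker, M.~Lee and N.~Zubrilina, \emph{Towards a twistless
converse theorem}, arXiv:2611.07921.
\bibitem{CPS1} J.~W. Cogdell and I.~I. Piatetski-Shapiro, \emph{Converse theorems
for $\GL_n$}, Publ. Math. IH\'ES \textbf{79} (1994), 157--214.
\bibitem{CPS2} J.~W. Cogdell and I.~I. Piatetski-Shapiro, \emph{Converse theorems
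for $\GL_n$, II}, J. Reine Angew. Math. \textbf{507} (1999), 165--188.
\bibitem{unr} \emph{A converse theorem for $\GL(2)$ with unramified twists},
arXiv:2612.25674.
\bibitem{Gr} L.~M. Graves, \emph{Some mapping theorems}, Duke Math. J.
\textbf{17} (1950), 111--114.
\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer.
Math. Soc. Colloq. Publ. 53, 2004.
\bibitem{JL} H.~Jacquet and R.~P. Langlands, \emph{Automorphic forms on
$\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.
\bibitem{JPSS1} H.~Jacquet, I.~I. Piatetski-Shapiro and J.~A. Shalika,
\emph{Automorphic forms on $\GL(3)$, I, II}, Ann. of Math. (2) \textbf{109}
(1979), 169--258.
\bibitem{JPSS2} H.~Jacquet, I.~I. Piatetski-Shapiro and J.~A. Shalika,
\emph{Rankin--Selberg convolutions}, Amer. J. Math. \textbf{105} (1983),
367--464.
\bibitem{JS} H.~Jacquet and J.~A. Shalika, \emph{On Euler products and the
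classification of automorphic forms, II}, Amer. J. Math. \textbf{103} (1981),
777--815.
\bibitem{La} R.~P. Langlands, \emph{On the notion of an automorphic
representation}, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979,
203--207.
\bibitem{Li} W.-C.~W. Li, \emph{On converse theorems for $\GL(2)$ and $\GL(1)$},
Amer. J. Math. \textbf{103} (1981), 851--885.
\bibitem{Liu} B.~Liu, \emph{Two alternative proofs of Artin holomorphy and the
extended Riemann hypothesis, with applications}, arXiv:2612.28560.
\bibitem{PS} I.~I. Piatetski-Shapiro, \emph{Zeta-functions of $\GL(n)$},
University of Maryland technical report, 1976.
\bibitem{Seip} K.~Seip, \emph{Universality and distribution of zeros and poles of
some zeta functions}, J. Anal. Math. \textbf{141} (2020), 331--381.
\bibitem{Sel} A.~Selberg, \emph{On the normal density of primes in small
intervals, and the difference between consecutive primes}, Arch. Math.
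Naturvid. \textbf{47} (1943), 87--105.
\bibitem{Sh} F.~Shahidi, \emph{On certain $L$-functions}, Amer. J. Math.
\textbf{103} (1981), 297--355.
\bibitem{Shiu} P.~Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative
functions}, J. Reine Angew. Math. \textbf{313} (1980), 161--170.
\bibitem{Weil} A.~Weil, \emph{\"Uber die Bestimmung Dirichletscher Reihen durch
Funktionalgleichungen}, Math. Ann. \textbf{168} (1967), 149--156.
\end{thebibliography}
\end{document}
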